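\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ce}{\mathtt{e}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gap}{\mathsf{Gap}}
\DeclareMathOperator*{\argmin}{argmin}

\title{A Frank-Wolfe Algorithm for Arbitrarily Ill-Conditioned\\ Convex Functions}
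\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $O(1/k)$ rate of the Frank-Wolfe method rests on a bound for the curvature of the objective. Its extensions to generalized self-concordant functions localize this bound. We show that the bound can be dropped, at the price of a factor linear in the dimension. We construct a randomized Frank-Wolfe method which stores a constant number of vectors and minimizes \emph{any} finite convex function over \emph{any} convex body in $\R^n$ to accuracy $\eps$ with $\tilde O(nV/\eps)$ expected linear minimizations and subgradient evaluations. Here $V$ is the difference between the largest and the smallest feasible value. Lipschitz constants and the shape of the feasible set enter only through logarithms, and the factor $n$ is unavoidable. The method also handles barrier functions. Without modification, it needs only $\tilde O(n/\sqrt{\eps})$ oracle calls on smooth and on generalized self-concordant functions, again on every feasible set. The main tool is a randomized line search under which a primal-dual Frank-Wolfe iteration preserves an explicit measure.
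\end{abstract}

\section{Introduction}

Frank-Wolfe (FW) methods \cite{FW56} solve the convex program
\begin{equation}\label{eq:P}\tag{P}
f^*=\min_{x\in\X}f(x)
\end{equation}
when the compact convex set $\X\subset\R^n$ is accessible through a linear minimization oracle (LMO). Each iteration moves the current point towards an answer of the oracle. No projection is computed and no matrix is stored. If $f$ has an $L$-Lipschitz gradient and $\X$ has diameter $D$, then $O(LD^2/\eps)$ iterations give accuracy $\eps$, and $LD^2$ may be replaced by an affine-invariant curvature constant \cite{Jag13}.

\paragraph{Frank-Wolfe for ill-conditioned functions}
Many losses in statistics have huge or infinite curvature. Dvurechensky, Safin, Shtern and Staudigl \cite{DSSS} proved that FW can nevertheless be applied to generalized self-concordant (GSC) functions. Their leading complexity term is $L_{\nabla f}D^2/\eps$, where $L_{\nabla f}$ bounds the Hessian on the initial level set. Ill-conditioning then no longer prevents convergence, but it still multiplies the iteration count. For the classical search direction, some dependence on curvature is necessary.

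\begin{example}[after \cite{Nes18}]\label{ex:1}
Let $\X$ be the unit disk and $f(x)=\max\{x_1,x_2\}$. Suppose the subgradient oracle returns a coordinate vector. Then the LMO returns $(-1,0)$ or $(0,-1)$. Started at the origin, FW stays in a triangle on which $f\ge-1/2$, whatever the step sizes. However, $f^*=-1/\sqrt2$. The function $f$ is the uniform limit, as $\lambda\downarrow0$, of the GSC functions $\lambda\ln(e^{x_1/\lambda}+e^{x_2/\lambda})$. Their curvature grows like $1/\lambda$, while their range on $\X$ stays bounded.
\end{example}

This paper asks whether a method as cheap as FW can keep the rate $1/k$ with a constant that is insensitive to conditioning. We show that it can.

\subsection{Related literature}

Rates of order $1/k$ for GSC functions are proved in \cite{DSSS,CBP21}. For $\vartheta$-logarithmically homogeneous self-concordant barriers, Zhao and Freund \cite{ZF23} obtain the affine-invariant leading term $\vartheta^2/\eps$. If the gradient is H\"older continuous with exponent $p$, then FW needs $O(\eps^{-1/p})$ iterations \cite{Nes18}, and this bound degenerates as $p\downarrow 0$. For nonsmooth $G$-Lipschitz functions, Euclidean smoothing gives $O(G^2D^2/\eps^2)$ oracle calls \cite{TJNO20}. The orders $1/\eps$ in the smooth case and $1/\eps^2$ in the nonsmooth case are optimal among dimension-free bounds \cite{Lan13}. These lower bounds apply only while the number of iterations is below $n$.

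\paragraph{Faster projection-free methods}
Improved rates are known under geometric assumptions, in particular on polytopes \cite{LJ15,BS17,DSSS} and on strongly convex sets \cite{GH15}. See \cite{GL26,Pok26,TT26} for recent upper and lower bounds of this kind. Cutting-plane methods converge linearly on every convex body and depend on conditioning only logarithmically \cite{GLS88,LSW15}, but they maintain $n\times n$ matrices. The question of what can be achieved with linear memory was raised in \cite{WS19}. For feasibility problems with a separation oracle, linear memory forces a polynomial dependence on the ratio of outer to inner radius \cite{Bla24}.

\paragraph{Fictitious play and event chains}
Our iteration averages both the LMO answers and the linearizations of $f$. This primal-dual view of FW is well established \cite{Bac15,AW17,Nes18}. With uniform weights it is a form of fictitious play, whose error in $n\times n$ games can decay as slowly as $k^{-1/n}$ under adversarial tie-breaking \cite{DP14}. Continuous-time fictitious play is known to have a Hamiltonian structure \cite{OvS11}.

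We take our step-size rule, and the balance identity behind it, from rejection-free and event-chain Monte Carlo methods \cite{BKW09,PdW12,MKK14}. Dominating the law of a Markov chain by an invariant measure is the usual warm-start argument in sampling. Our outer loop is that of the level method \cite{LNN95}. The new observation is that the primal and dual FW steps form an event chain, and that this fact alone yields a convergence rate, with no mixing-time estimate.

\subsection{Main contributions and outline of the paper}

We analyze a single algorithm, \texttt{ECFW} (event-chain Frank-Wolfe). It stores a constant number of vectors, uses $O(n)$ arithmetic operations per oracle call, and stops with a certificate of accuracy.
\begin{itemize}
\item[(i)] \emph{No smoothness.} The method has the rate $1/k$, up to logarithms, for every convex function that is finite on $\X$. The same holds for exp-concave barriers. Outside the logarithms, the bounds contain only $n$ and affine invariants (Corollary~\ref{cor:main}). To our knowledge, no earlier method with linear memory had a complexity polynomial in $n$, $V/\eps$ and the logarithm of the conditioning.
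\item[(ii)] \emph{Acceleration on every feasible set.} On smooth and on GSC functions the rate improves to $1/k^2$, up to logarithms (Section~\ref{sec:fast}).
\item[(iii)] \emph{Adaptivity.} All these rates follow from one bound (Theorem~\ref{th:main}). The method evaluates no Hessians and is not told any Lipschitz, H\"older or self-concordance parameter.
\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Objective & Known FW-type bounds & \texttt{ECFW}, up to logarithms\\
\midrule
convex, finite on $\X$ & $G^2D^2/\eps^2$ \cite{TJNO20} & $nV/\eps$\\
$\vartheta$-exp-concave & $\vartheta^2/\eps$ for the barriers of \cite{ZF23} & $n\vartheta/\eps$\\
$L$-smooth & $LD^2/\eps$ \cite{Jag13} & $n\sqrt{LD^2/\eps}$\\
GSC & $L_{\nabla f}D^2/\eps$ \cite{DSSS} & $n\,\ce/\sqrt{\eps}$\\
\bottomrule
\end{tabular}
\caption{Leading terms of the oracle complexity on a general feasible set. Here $V=\max_\X f-f^*\le GD$, and $\ce\le\sqrt{L_{\nabla f}}\,D$ is the radius of $\X$ in the Hessian norms near the solution.}
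\end{table}

These bounds depend on the dimension, as they must (Remark~\ref{rm:n}). They improve on the dimension-free bounds when the problem is ill-conditioned or the accuracy is high relative to $n$. We work in exact real arithmetic.

\paragraph{Outline}
Section~\ref{sec:setting} introduces the quantity that replaces curvature. Section~\ref{sec:algo} describes the method, and Section~\ref{sec:analysis} contains its analysis. Section~\ref{sec:fast} derives the accelerated rates. The appendix implements the line search.

\paragraph{Notation}
We write $Q=[-1,1]^n$ and $a_\pm=\max\{\pm a,0\}$. The Euclidean diameter of $\X$ is $D$. An affine function on $\R^n$ is identified with its $n+1$ coefficients. The symbol $O(\cdot)$ hides absolute constants only.

\section{Convex functions without curvature bounds}\label{sec:setting}

\begin{assumption}\label{ass:1}
The following conditions hold throughout.
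\begin{itemize}
\item The function $f:\R^n\to(-\infty,\infty]$ is closed and convex, and $\dom f$ is open. A first-order oracle returns $f(x)$ and a subgradient $g(x)$, or reports that $x\notin\dom f$.
\item The set $\X$ is compact and convex. For an affine function $\ell$, the LMO returns $s(\ell)\in\argmin_\X\ell$. The selections $g$ and $s$ are Borel measurable.
\item We know $0<r\le R$ with $rQ\subseteq\X\cap\dom f$ and $\X\subseteq RQ$.
\end{itemize}
\end{assumption}

The first condition covers all finite convex functions and all GSC functions. It implies that $f$ tends to $+\infty$ at the boundary of its domain. The last condition says that an interior point is known and has been taken as the origin. A set such as the simplex is treated in coordinates of its affine hull. Only $\ln(R/r)$ will matter, so crude values of $r$ and $R$ suffice.

Let $T_x(y)=f(x)+\inner{g(x),y-x}$ be the tangent at $x$. Fix a starting point $x^0\in\X\cap\dom f$, and set
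\[
L_0=\min_\X T_{x^0},\qquad \Delta_0=f(x^0)-L_0=\gap(x^0).
\]
The algorithm uses one more number, which also enters only through its logarithm. This is any
\begin{equation}\label{eq:F}
F\ \ge\ \max\Big\{f(x^0),\ \max_{rQ}f\Big\}-L_0 .
\end{equation}
The level sets $\mathcal S(\gamma)=\{x\in\X: f(x)\le f^*+\gamma\}$ are compact subsets of the open set $\dom f$. Hence the subgradients are bounded on them, and
\begin{equation}\label{eq:B}
B=\sup\{|\inner{g(x),y-x}| : x\in\mathcal S(6\Delta_0),\ y\in\X\}<\infty .
\end{equation}
The algorithm does not need to know $B$.

A \emph{minorant} is an affine function $m$ with $m\le f$ on $2\X-\X$. It certifies the lower bound $\min_\X m\le f^*$.

\begin{definition}\label{def:W}
For $\gamma>0$, the \emph{ascent modulus} $W(\gamma)$ is the supremum of $\inner{g(x),s-x}_+$ over all $x\in\X$, all minorants $m$ and all $s\in\argmin_\X m$ such that $f(x)-m(s)\le\gamma$.
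\end{definition}

Thus $W(\gamma)$ measures how fast $f$ can \emph{increase} along a FW direction computed from a model with duality gap at most $\gamma$. The function $W$ is nondecreasing and affine invariant. It is finite, because the points $x$ in the definition lie in $\mathcal S(\gamma)$. Large negative slopes do not affect $W$, so it is bounded under very weak assumptions.

\begin{lemma}\label{lem:W}
\begin{itemize}
\item[(a)] If $\X\subseteq\dom f$, then $W(\gamma)\le V:=\max_\X f-f^*$ for all $\gamma$.
\item[(b)] Suppose that $f$ is $\vartheta$-exp-concave, meaning that $e^{-f/\vartheta}$ is concave on $\dom f$. If $\X$ lies in the closure of $\dom f$, then $W(\gamma)\le\vartheta$ for all $\gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By convexity, $\inner{g(x),s-x}\le f(s)-f(x)\le V$.

(b) For $x,y\in\dom f$, concavity gives $0\le e^{-f(y)/\vartheta}\le e^{-f(x)/\vartheta}\big(1-f'(x;y-x)/\vartheta\big)$. Hence $\inner{g(x),y-x}\le f'(x;y-x)\le\vartheta$. The bound $\inner{g(x),y-x}\le\vartheta$ extends to $y$ in the closure of $\dom f$.
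\end{proof}

Part (b) applies to every $\vartheta$-self-concordant barrier. It applies with $\vartheta=1$ to $-\sum_jp_j\ln\inner{a_j,x}$ for every probability vector $p$, however small its entries are.

\section{Frank-Wolfe works without smoothness}\label{sec:algo}

\subsection{Preliminaries}

After scaling the variables we assume that $R=1$, so $r$ now stands for the ratio $r/R$. Then $2\X-\X\subseteq3Q$.

Fix a target level $t\in\R$. The method maintains two aggregates.
\begin{itemize}
\item The primal aggregate $u=(\beta,P)\in\R^{1+n}$ consists of a weighted sum $P$ of feasible points and its total weight $\beta$. The current point is $x=P/\beta$.
\item The dual aggregate $\ell$ is a weighted sum of affine lower bounds on $f-t$. Its total weight is denoted by $\alpha$.
\end{itemize}
We call $z=(u,\ell)$ the \emph{state}, and define its \emph{energy} by
\begin{equation}\label{eq:H}
H(z)=\Phi(u)+\Psi(\ell),\qquad \Phi(u)=\beta\big(f(P/\beta)-t\big),\qquad \Psi(\ell)=-\min_\X\ell .
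\end{equation}
Both $\Phi$ and $\Psi$ are convex. If the weights grow while $H$ stays bounded, then either $f(x)$ is not much above $t$, or the lower bound $t+\min_\X\ell/\alpha$ is not much below $t$.

There are two kinds of \emph{moves}, each with a length $b\ge0$:
\begin{align}
\text{primal:}\quad& u\leftarrow u+b\,(1,s(\ell)),\label{eq:primal}\\
\text{dual:}\quad& \ell\leftarrow\ell+b\,(T_x-t),\qquad \alpha\leftarrow\alpha+b.\label{eq:dual}
\end{align}
The primal move is the FW step $x\leftarrow x+\frac{b}{\beta+b}(s(\ell)-x)$. The dual move adds the current tangent to the model. The direction of each move depends only on the aggregate that the move leaves unchanged. Moreover, the two moves change the energy at opposite rates.

\begin{lemma}\label{lem:slope}
For a state $z$ with $x\in\dom f$, let $c(z)=T_x(s(\ell))-t$. Then $c(z)$ is a subderivative of $H$ at $z$ along the primal line through $z$, and $-c(z)$ is a subderivative of $H$ at $z$ along the dual line through $z$.
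\end{lemma}
\begin{proof}
The linear function $(\beta',P')\mapsto\beta'(T_x(P'/\beta')-t)$ lies below $\Phi$ and agrees with it at $u$. Its value at $(1,s(\ell))$ is $c(z)$. The linear function $\ell'\mapsto-\ell'(s(\ell))$ lies below $\Psi$ and agrees with it at $\ell$. Its value at $T_x-t$ is $-c(z)$.
\end{proof}

\subsection{A Frank-Wolfe method with randomized line search}

Let $h(b)$ be the energy after a move of length $b$. Given a temperature $\tau>0$, draw a fresh exponential random variable $E$ with mean one, and set
\begin{equation}\label{eq:LS}
b^*=\inf\Big\{b\ge0:\ \int_0^b (h'(a))_+\,da\ge\tau E\Big\},\qquad \inf\emptyset=\infty .
\end{equation}
In words, we perform an exact line search and then continue until the energy has risen by $\tau E$. Since $f$ blows up at the boundary of its domain, a primal move never leaves $\dom f$.

Algorithm~\ref{alg:attempt} alternates primal and dual moves. Its input is a point $\hat x\in\X\cap\dom f$ and an affine function $\hat m$ with $\hat m\le f$ on $3Q$. It tries to reduce their gap $\Delta$ by a quarter. Its parameters are
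\begin{equation}\label{eq:param}
\begin{gathered}
\Delta=f(\hat x)-\min_\X\hat m,\qquad t=f(\hat x)-\frac\Delta2,\qquad \eta=\frac{\Delta}{2F},\qquad \sigma=\frac{\Delta}{12n},\\
Z=\frac{200\,nF}{r\Delta},\qquad \Lambda=(2n+1)\ln Z,\qquad \tau=\frac\Delta\Lambda .
\end{gathered}
\end{equation}

\begin{algorithm}[h]
\caption{\texttt{Attempt}$(\hat x,\hat m)$}\label{alg:attempt}
\begin{algorithmic}
\STATE Compute the parameters \eqref{eq:param}.
\STATE Draw $\xi\in rQ$, $\zeta\in\sigma Q$ and $\zeta_0\in[3n\sigma,(3n+2)\sigma]$, uniformly and independently.
\STATE Set $\beta=\alpha=1$, \ $P=(1-\eta)\hat x+\eta\xi$, \ and $\ell=\hat m-t+\inner{\zeta,\cdot}-\zeta_0$.
\FOR{$k=1,2,\dots$}
\STATE \textbf{if} $H(z)>4\Delta$ \textbf{then return} $(\hat x,\hat m)$ \hfill(failure)
\STATE \textbf{if} $\Phi(u)\le\beta\Delta/4$ \textbf{then return} $(P/\beta,\hat m)$ \hfill(success)
\STATE \textbf{if} $\Psi(\ell)\le\alpha\Delta/4$ \textbf{then return} $(\hat x,\,t+\ell/\alpha)$ \hfill(success)
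\STATE Make the move \eqref{eq:primal} if $k$ is odd and the move \eqref{eq:dual} if $k$ is even, with length $\min\{b^*,16\}$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[h]
\caption{\texttt{ECFW}}\label{alg:main}
\begin{algorithmic}
\STATE \textbf{Input:} $x^0\in\X\cap\dom f$, the numbers $r$ and $F$, and a tolerance $\eps>0$.
\STATE Set $(\hat x,\hat m)=(x^0,T_{x^0})$.
\WHILE{$f(\hat x)-\min_\X\hat m>\eps$}
\STATE $(\hat x,\hat m)\leftarrow\texttt{Attempt}(\hat x,\hat m)$
\ENDWHILE
\STATE \textbf{return} $\hat x$
\end{algorithmic}
\end{algorithm}

\section{Complexity analysis}\label{sec:analysis}

We first collect some deterministic facts. We then show that an attempt rarely fails, which is the heart of the proof. Finally we count moves and oracle calls.

\subsection{Basic properties of an attempt}

We say that an attempt is \emph{live} when none of its three return conditions holds.

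\begin{lemma}\label{lem:basic}
Every attempt made by \texttt{ECFW} has the following properties.
\begin{itemize}
\item[(a)] At all times, $x=P/\beta\in\X\cap\dom f$ and $\ell\le\alpha(f-t)$ on $3Q$.
\item[(b)] A successful attempt returns a valid input with gap at most $3\Delta/4$.
\item[(c)] We have $\Delta\le F$, and $f-t\le F$ on $rQ$. The initial energy is at most $2\Delta$.
\item[(d)] While the attempt is live, $\alpha+\beta<16$ and $c(z)\le4\Delta+W(4\Delta)$. Moreover, the state lies in
\[
\mathcal G=\big\{z:\ 1\le\beta\le16,\ \ \norm P_\infty\le16,\ \ 0\le\Phi(u)\le4\Delta,\ \ \norm\ell_\infty\le16F/r\big\},
\]
where $\norm{\ell}_\infty$ is the largest absolute value of a coefficient of $\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The perturbation $\inner{\zeta,\cdot}-\zeta_0$ is nonpositive on $3Q$, so both claims hold initially. Both moves preserve them.

(b) In the first case of success, $f(x)\le t+\Delta/4=\min_\X\hat m+3\Delta/4$. In the second case, $t+\ell/\alpha\le f$ on $3Q$ by (a), and the minimum of this function over $\X$ is at least $t-\Delta/4=f(\hat x)-3\Delta/4$.

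(c) The proof of (b) shows that $f(\hat x)$ never increases and $\min_\X\hat m$ never decreases. Hence $\Delta\le\Delta_0\le F$ and $t\ge L_0$, and \eqref{eq:F} gives $f-t\le F$ on $rQ$. Initially, $\Phi\le\Delta/2+\eta F=\Delta$ by convexity, and $\Psi\le\Delta/2+(4n+2)\sigma\le\Delta$.

(d) We have $\Phi>\beta\Delta/4$, $\Psi>\alpha\Delta/4$ and $\Phi+\Psi\le4\Delta$. Therefore $\alpha+\beta<16$, and $\Phi,\Psi\in(0,4\Delta)$. The function $m=t+\ell/\alpha$ is a minorant and is minimized over $\X$ at $s=s(\ell)$. Since $\alpha,\beta\ge1$,
\[
f(x)-m(s)=\Phi/\beta+\Psi/\alpha\le4\Delta .
\]
Hence $c(z)=\Phi/\beta+\inner{g(x),s-x}\le4\Delta+W(4\Delta)$. Next, $\norm P_\infty\le\beta$ because $x\in Q$. Finally, on $rQ$ we have $-4F\le-\Psi\le\ell\le\alpha F\le16F$. Evaluating $\ell$ at $0$ and at $\pm re_i$ bounds its coefficients by $16F/r$.
\end{proof}

By (d), a move of length $16$ ends the attempt. So every live state is reached by moves whose length is exactly $b^*$.

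\subsection{The energy stays bounded}

Let $\Omega$ be the set of all states with $\beta\ge1$ and $P/\beta\in\dom f$. We define three measures on $\Omega$:
\[
d\mu_+=\tau^{-1}c_+\,e^{-H/\tau}\,dz,\qquad d\mu_-=\tau^{-1}c_-\,e^{-H/\tau}\,dz,\qquad d\mu_0=e^{-H/\tau}\,dP\,d\ell\ \text{ on }\{\beta=1\}.
\]
They need not be finite. Let $\mathsf K_p$ and $\mathsf K_d$ be the transition kernels of the primal and the dual move of length $b^*$. The mass of moves with $b^*=\infty$ is discarded.

\begin{lemma}\label{lem:balance}
We have $(\mu_0+\mu_-)\mathsf K_p\le\mu_+$ and $\mu_+\mathsf K_d\le\mu_-$.
\end{lemma}
\begin{proof}
We use the following consequence of \eqref{eq:LS}. Suppose that the energy $h$ along a line attains its minimum $h_*$, and that the move starts at or before a minimizer. Then the endpoint of the move has the density
\begin{equation}\label{eq:end}
\tau^{-1}(h'(b))_+\;e^{-(h(b)-h_*)/\tau},
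\end{equation}
which does not depend on the starting point.

\emph{Primal moves.} Fix $\ell$ and put $s=s(\ell)$. The half-lines $\{(1+b,P^0+bs):b\ge0\}$, with $P^0\in\R^n$, partition the set $\{\beta\ge1\}$. This parametrization has Jacobian one, and a primal move stays on its half-line. By Fubini's theorem it suffices to compare the measures on each half-line that meets $\Omega$.

Let $h(b)$ be the energy along such a half-line, with $h=+\infty$ outside $\Omega$. This function is convex, and it is continuous as a map into $(-\infty,\infty]$. By Lemma~\ref{lem:slope}, $c=h'$ almost everywhere on its domain. If $h'$ is never positive, then all moves have infinite length and there is nothing to prove. Otherwise $h$ attains its minimum $h_*$. The mass of $\mu_0+\mu_-$ on the half-line is then
\[
e^{-h(0)/\tau}+\int_{\dom h}\tau^{-1}(h')_-\,e^{-h/\tau}\,db=e^{-h_*/\tau}.
\]
All of this mass lies at or before a minimizer. By \eqref{eq:end}, its image has the density $\tau^{-1}(h')_+e^{-h/\tau}$, which is the density of $\mu_+$.

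\emph{Dual moves.} Fix $u$. If $T_x-t$ is the zero function, then $c=0$ for all $\ell$ and there is no mass to move. Otherwise, decompose $\R^{n+1}$ into lines with direction $T_x-t$. On each of them, $c=-h'$ almost everywhere by Lemma~\ref{lem:slope}. If $h'$ is never negative, the line carries no mass of $\mu_+$. If $h'$ is never positive, all moves on the line have infinite length. In the remaining case $h$ attains its minimum $h_*$, and the mass of $\mu_+$ on the line is $\int\tau^{-1}(h')_-e^{-h/\tau}\,db=e^{-h_*/\tau}$. By \eqref{eq:end}, its image has the density $\tau^{-1}(h')_+e^{-h/\tau}$, which is the density of $\mu_-$.
\end{proof}

\begin{proposition}\label{prop:fail}
An attempt fails with probability at most $1/2$.
\end{proposition}
\begin{proof}
\emph{Step 1: domination.} Let $\pi_k$ be the law of the state after $k$ alternating moves of length $b^*$, with the return conditions ignored. The initial law $\pi_0$ is uniform on a box in $\{\beta=1\}$, with density
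\[
\rho=(2\eta r)^{-n}(2\sigma)^{-(n+1)}=\Big(\frac{F}{r\Delta}\Big)^{n}\Big(\frac{6n}{\Delta}\Big)^{n+1}.
\]
On this box $H\le2\Delta=2\Lambda\tau$. Hence $\pi_0\le A\mu_0$, where $A=\rho\,e^{2\Lambda}$. For every $j\ge0$,
\begin{align*}
\pi_1+\pi_3+\dots+\pi_{2j+1}&=(\pi_0+\pi_2+\dots+\pi_{2j})\,\mathsf K_p,\\
\pi_2+\pi_4+\dots+\pi_{2j+2}&=(\pi_1+\pi_3+\dots+\pi_{2j+1})\,\mathsf K_d .
\end{align*}
By Lemma~\ref{lem:balance} and induction on $j$, the first sum is at most $A\mu_+$ and the second is at most $A\mu_-$. Therefore
\begin{equation}\label{eq:dom}
\sum_{k\ge1}\pi_k\ \le\ A\,\tau^{-1}|c|\,e^{-H/\tau}\,dz .
\end{equation}

\emph{Step 2: the probability of failure.} A move raises the energy by at most $\tau E$. So a move from a live state $z$ causes failure with probability at most $e^{-(4\Delta-H(z))/\tau}$. For the first move this is at most $e^{-2\Lambda}$. Every later move starts from a state in $\mathcal G$ that was reached by moves of length $b^*$. Summing over all moves and using \eqref{eq:dom}, we obtain
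\begin{equation}\label{eq:fail}
\Pr(\text{failure})\le e^{-2\Lambda}+\sum_{k\ge1}\int_{\mathcal G}e^{-4\Lambda+H/\tau}\,d\pi_k
\le e^{-2\Lambda}\Big(1+\frac\rho\tau\int_{\mathcal G}|c|\,dz\Big).
\end{equation}

\emph{Step 3: a volume estimate.} Fix $\ell$, and integrate along the primal half-lines from the proof of Lemma~\ref{lem:balance}. On each of them, $c$ is almost everywhere the derivative of the convex function $\Phi$. The integral of $|c|$ over the part where $0\le\Phi\le4\Delta$ is thus at most $8\Delta$. A half-line meets $\mathcal G$ only if $\norm{P^0}_\infty\le31$. Consequently,
\[
\frac\rho\tau\int_{\mathcal G}|c|\,dz\le8\Lambda\,\rho\;62^n\Big(\frac{32F}{r}\Big)^{n+1}
=8\Lambda\Big(\frac{62F}{r\Delta}\Big)^n\Big(\frac{192\,nF}{r\Delta}\Big)^{n+1}\le8\Lambda Z^{2n+1}=8\Lambda e^{\Lambda}.
\]
Since $\Lambda\ge3\ln200>15$, the right-hand side of \eqref{eq:fail} is at most $e^{-2\Lambda}+8\Lambda e^{-\Lambda}<1/2$.
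\end{proof}

\subsection{Complexity of \texttt{ECFW}}

\begin{proposition}\label{prop:moves}
The expected number of moves in an attempt is at most $2+30\Lambda\big(4+W(4\Delta)/\Delta\big)$.
\end{proposition}
\begin{proof}
Put $\bar c=4\Delta+W(4\Delta)$. Let $E_1,E_2,\dots$ be the exponential variables assigned to the primal moves. Suppose that the $i$-th primal move has length $b_i$ and leaves the attempt live. By Lemmas~\ref{lem:slope} and \ref{lem:basic}(d) and convexity, the slope of the energy is at most $\bar c$ throughout the move. Hence \eqref{eq:LS} gives $\tau E_i\le\bar c\,b_i$.

These lengths sum to $\beta-1<15$. If there are $J$ such moves, then $E_1+\dots+E_J\le15\bar c/\tau$. Thus $J$ is at most the number of points of a unit-rate Poisson process in $[0,15\bar c/\tau]$, and $\mathbb E J\le15\bar c/\tau$. The attempt makes at most $2J+2$ moves.
\end{proof}

The line search \eqref{eq:LS} can be carried out exactly with few oracle calls.

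\begin{lemma}\label{lem:LS}
A move from a live state can be simulated exactly with $O\big(\ln(\Lambda(1+B/\Delta))\big)$ expected oracle calls. The simulation uses $O(n)$ memory and $O(n)$ arithmetic operations per call.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:LS}.
\end{proof}

We now state the main result, in the original scaling. For $0<\eps<\Delta_0$, define
\begin{equation}\label{eq:N}
K=\frac{200\,n\,R\,\max\{F,B\}}{r\,\eps},\qquad
N(\eps)=\sum_{j\ge0:\ 2^j\eps<\Delta_0}\Big(1+\frac{W(2^{j+3}\eps)}{2^j\eps}\Big).
\end{equation}

\begin{theorem}\label{th:main}
Let Assumption~\ref{ass:1} hold, and let $0<\eps<\Delta_0$. Then \texttt{ECFW} terminates almost surely, and its output $\hat x\in\X\cap\dom f$ always satisfies $f(\hat x)-f^*\le\eps$. The expected total number of LMO and first-order oracle calls is
\[
O\big(n\ln^2\!K\cdot N(\eps)\big).
\]
The method stores a constant number of vectors and uses $O(n)$ arithmetic operations per oracle call.
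\end{theorem}
\begin{proof}
The stopping rule certifies the accuracy, because $\min_\X\hat m\le f^*$.

Call a maximal sequence of attempts with the same input a \emph{phase}. By Proposition~\ref{prop:fail}, a phase reaches its $i$-th attempt with probability at most $2^{1-i}$. So the expected cost of a phase is at most twice that of one attempt.

In every phase $\eps<\Delta\le\Delta_0$. Hence $\Lambda\le(2n+1)\ln K$, and by Lemma~\ref{lem:LS} each move costs $O(\ln K)$ calls in conditional expectation. By Proposition~\ref{prop:moves}, a phase with gap $\Delta$ costs $O\big(n\ln^2\!K\,(1+W(4\Delta)/\Delta)\big)$ calls in conditional expectation.

Each phase multiplies the gap by at most $3/4$. Therefore at most three phases have their gap in a given interval $(2^j\eps,2^{j+1}\eps]$. For these phases, $W(4\Delta)/\Delta\le W(2^{j+3}\eps)/(2^j\eps)$. Summation over $j$ gives the bound. A finite expected cost implies almost sure termination.
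\end{proof}

Inserting Lemma~\ref{lem:W} into \eqref{eq:N} gives the announced rate.

\begin{corollary}\label{cor:main}
If $f$ is finite on $\X$, then the expected number of oracle calls of \texttt{ECFW} is
\[
O\Big(n\ln^2\!K\,\Big[\frac{\max_\X f-f^*}{\eps}+\ln\frac{2\Delta_0}{\eps}\Big]\Big).
\]
If instead $f$ is $\vartheta$-exp-concave and $\X$ lies in the closure of $\dom f$, then the same bound holds with $\vartheta$ in place of $\max_\X f-f^*$.
\end{corollary}

In Example~\ref{ex:1}, this bound is uniform over $0\le\lambda\le1$, including the nonsmooth limit.

\begin{remark}[The factor $n$ is necessary]\label{rm:n}
The sparsity argument of \cite{Jag13,Lan13} applies here. Let $\X$ be the unit $\ell_1$-ball, with an LMO that returns vertices. Take $r=1/(4n)$, $x^0=0$ and $f(x)=\sum_i|x_i-1/n|$. Then $f^*=0$ and $V=2$. Every point in the convex hull of $rQ$ and $k$ vertices has at least $n-k$ coordinates in $[-r,r]$. Its value is therefore at least $3(n-k)/(4n)$. So any method whose output lies in this hull needs more than $n/2$ LMO calls to get an error below $3/8$. At constant relative accuracy, Corollary~\ref{cor:main} is thus optimal up to logarithms.
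\end{remark}

\begin{remark}[Matrix games]
Let $\X$ be the set of mixed strategies of a player with $n+1$ pure strategies, and let $f$ be that player's worst-case loss, with payoffs in $[-1,1]$. The two oracles then compute best responses, and \texttt{ECFW} is a restarted fictitious play with random weights. It finds an $\eps$-optimal strategy with $O(n\eps^{-1}\ln^2(2n/\eps))$ expected oracle calls, for $\eps\le 1$ and any number of opposing strategies.
\end{remark}

\section{Accelerated rates for smooth and GSC functions}\label{sec:fast}

When $f$ is smooth, a good minorant has nearly the same slope as $f$, so $W(\gamma)$ tends to zero with $\gamma$. The algorithm exploits this without being told. Write $D_f(y,x)=f(y)-T_x(y)$.

\begin{lemma}\label{lem:reflect}
Let $x,m,s,\gamma$ be as in Definition~\ref{def:W}. For every $\theta\in(0,1]$,
\[
\inner{g(x),s-x}\le\frac{\gamma+D_f\big(x-\theta(s-x),\,x\big)}{\theta}.
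\]
\end{lemma}
\begin{proof}
The point $y=x-\theta(s-x)$ lies in $2\X-\X$. Since $m(x)\ge m(s)$, we have $m(y)=m(x)+\theta(m(x)-m(s))\ge m(s)$. Therefore
\[
f(x)-\gamma\le m(s)\le m(y)\le f(y)=f(x)-\theta\inner{g(x),s-x}+D_f(y,x).\qedhere
\]
\end{proof}

\subsection{H\"older continuous gradients}

\begin{theorem}\label{th:holder}
Let Assumption~\ref{ass:1} hold. Suppose there are $C>0$ and $p\in(0,1]$ such that
\[
D_f\big(x-\theta(y-x),x\big)\le C\theta^{1+p}\qquad\text{for all }x,y\in\X,\ \theta\in[0,1].
\]
Then the expected number of oracle calls of \texttt{ECFW} is
\[
O\Big(n\ln^2\!K\,\Big[\Big(\frac C\eps\Big)^{1/(1+p)}+\ln\frac{2\Delta_0}\eps\Big]\Big).
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:reflect} with $\theta=\min\{1,(\gamma/C)^{1/(1+p)}\}$. This gives
\[
W(\gamma)/\gamma\le2+2(C/\gamma)^{1/(1+p)}.
\]
In \eqref{eq:N}, the second term produces a geometric series with ratio at most $2^{-1/2}$.
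\end{proof}

If $\nabla f$ is $L$-Lipschitz on $\R^n$ in some norm, then the hypothesis holds with $p=1$ and with $2C/L$ equal to the squared diameter of $\X$ in that norm. The norm need not be known.

\subsection{Generalized self-concordant functions}

Let $f$ be three times continuously differentiable on $\dom f$, and write $\norm v_x=\inner{\nabla^2f(x)v,v}^{1/2}$. Following \cite{ST19,DSSS}, we call $f$ $(M,\nu)$-GSC, with $M\ge0$ and $\nu\in[2,3]$, if
\begin{equation}\label{eq:GSC}
|D^3f(x)[v,w,w]|\le M\norm w_x^2\,\norm v_x^{\nu-2}\,\norm v_2^{3-\nu}\qquad\text{for all }x\in\dom f,\ v,w\in\R^n .
\end{equation}

\begin{theorem}\label{th:GSC}
Let Assumption~\ref{ass:1} hold, and let $f$ be $(M,\nu)$-GSC. Fix any $\gamma_0>0$. Let $\ce>0$ satisfy $\norm{y-x}_x\le\ce$ for all $x\in\mathcal S(\gamma_0)$ and $y\in\X$, and put $\delta=\ce^{\nu-2}D^{3-\nu}$. Then the expected number of oracle calls of \texttt{ECFW} is
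\[
O\Big(n\ln^2\!K\,\Big[\frac{\ce}{\sqrt\eps}+(1+M\delta)\ln\frac{2\Delta_0}{\eps}+\frac{W(8\Delta_0)}{\gamma_0}\Big]\Big).
\]
The last term in the bracket does not depend on $\eps$, and it can be omitted if $\gamma_0\ge8\Delta_0$.
\end{theorem}
\begin{proof}
Let $x\in\mathcal S(\gamma_0)$, $s\in\X$ and $v=x-s$. Put $\varphi(\theta)=\norm v^2_{x+\theta v}$, so that $\varphi(0)\le\ce^2$. As long as $x+\theta v\in\dom f$ and $\varphi(\theta)\le2\ce^2$, inequality \eqref{eq:GSC} gives
\[
|\varphi'(\theta)|\le M\varphi(\theta)^{\nu/2}D^{3-\nu}\le2^{3/2}M\delta\,\ce^2 .
\]
Since $2^{3/2}<3$, the function $\varphi$ stays below $2\ce^2$ while $\theta\le1/(3M\delta)$ and the segment is in $\dom f$. Then $f$ stays bounded along the segment, so the segment cannot reach the boundary of $\dom f$. Integrating twice, we get
\[
D_f(x+\theta v,x)\le\ce^2\theta^2\qquad\text{for }0\le\theta\le1/(3M\delta).
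\]
For $\gamma\le\gamma_0$, apply Lemma~\ref{lem:reflect} with $\theta=\min\{1,\,1/(3M\delta),\,\sqrt\gamma/\ce\}$. This yields
\[
W(\gamma)\le(1+3M\delta)\gamma+2\ce\sqrt\gamma .
\]
Hence the terms of \eqref{eq:N} with $2^{j+3}\eps\le\gamma_0$ sum to $O\big(\ce/\sqrt\eps+(1+M\delta)\ln(2\Delta_0/\eps)\big)$. The remaining terms have $\gamma_0/8<2^j\eps<\Delta_0$. They sum to at most $\log_2(2\Delta_0/\eps)+16W(8\Delta_0)/\gamma_0$, and there are none if $\gamma_0\ge8\Delta_0$.
\end{proof}

\begin{remark}
Theorem~\ref{th:GSC} requires neither $\X\subseteq\dom f$ nor a positive definite Hessian. With $\gamma_0=f(x^0)-f^*$, one can take $\ce^2=L_{\nabla f}D^2$. The leading term is then, up to the factor $n\ln^2K$, the square root of the leading term in \cite{DSSS}. As $\gamma_0\downarrow0$, the best constant $\ce$ tends to the radius of $\X$ in the Hessian norms at the solutions. The term $W(8\Delta_0)$ is at most $V$ or $\vartheta$ in the two cases of Lemma~\ref{lem:W}. In other cases it may be as large as the gradient on the level set $\mathcal S(8\Delta_0)$.
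\end{remark}

\section{Conclusion}

A Frank-Wolfe method needs neither smoothness nor self-concordance to converge at the rate $1/k$, up to logarithms. With averaged linearizations and a randomized line search, the curvature constant is replaced by the dimension times the range of the objective. Where smoothness or generalized self-concordance is present, the same method converges at the rate $1/k^2$ on every convex body.

Several questions remain open. Remark~\ref{rm:n} settles the dependence on $n$ at constant accuracy, but we do not know whether the products $n/\eps$ and $n/\sqrt\eps$ are optimal for linear-memory methods that are not given a suitable norm. The proof relies on absolute continuity, so a finite-precision version needs a separate argument. We have also not tested the method numerically, and the constants in \eqref{eq:param} were chosen to keep the proof short.

\appendix
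\section{Proof of Lemma \ref{lem:LS}}\label{app:LS}

Consider a move from a live state. Let $\lambda(b)$ be the value, after a move of length $b$, of $c_+/\tau$ in the primal case and of $c_-/\tau$ in the dual case. Set $\lambda(b)=\infty$ outside the domain. By Lemma~\ref{lem:slope}, $\lambda$ is nondecreasing and equals $(h')_+/\tau$ almost everywhere. One first-order call (in the primal case) or one LMO call (in the dual case) gives both $\lambda(b)$ and $h(b)$.

By \eqref{eq:LS}, $b^*$ is distributed as the first point of a Poisson process with intensity $\lambda$. We sample it by thinning \cite{LS79,Oga81}. Start at the position $a=0$ with the window $w=1$. In each round, compute $q=\lambda(a+w)$ and proceed as follows.
\begin{enumerate}
\item If $wq>1$, \emph{halve} $w$ and start the next round.
\item Otherwise draw an exponential variable $Y$ with rate $q$, where $Y=\infty$ if $q=0$.
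\begin{enumerate}
\item If $Y\ge w$, \emph{advance}: set $a\leftarrow a+w$ and $w\leftarrow\min\{2w,1\}$.
\item If $Y<w$, set $a\leftarrow a+Y$. With probability $\lambda(a)/q$, return $\min\{a,16\}$.
\end{enumerate}
\item If $a\ge16$, return $16$. Otherwise, if $h(a)>4\Delta$, declare that the attempt has failed.
\end{enumerate}
Since $q$ dominates $\lambda$ on $[a,a+w]$, thinning is exact. The early declaration of failure does not change the outcome. Indeed, $h(0)\le4\Delta<h(a)$ implies by convexity that $h>4\Delta$ on $[a,\infty)$.

\paragraph{The smallest window.}
We claim that no halving occurs when $w\le w_0:=\tau/(2B+7\Delta)$. Note that $|t-f^*|\le\Delta/2$ and $\tau\le\Delta$.

In a dual move we have $0\le f(x)-t\le4\Delta$. Hence $x\in\mathcal S(5\Delta)$ and $c\ge-B$, so $\lambda\le B/\tau\le1/w_0$.

In a primal move, each round starts with $h(a)\le4\Delta$, and $\Psi>0$. So the point $x_a$ at position $a$ lies in $\mathcal S(5\Delta)$. Put $y_\theta=x_a+\theta(s-x_a)$. The point at position $a+w$ is $y_\theta$ for some $\theta\le w\le\min\{1/2,\Delta/(2B)\}$. As long as $y_\theta\in\mathcal S(6\Delta)$ and $\theta\le1/2$, the slope of $\theta\mapsto f(y_\theta)$ is
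\[
\inner{g(y_\theta),s-x_a}=\frac{\inner{g(y_\theta),s-y_\theta}}{1-\theta}\le2B .
\]
So $y_\theta$ remains in $\mathcal S(6\Delta)$ for all $\theta\le w$. There $c\le7\Delta+B$, and thus $q\le1/w_0$. This proves the claim. Halvings therefore occur at only $O(\ln(1/w_0))$ different window sizes.

\paragraph{The number of rounds.}
Fix a window size $w$, and let $b_w=\inf\{b:\lambda(b)>1/w\}$. A halving from $w$ requires $a\ge b_w-w$. Between two halvings from $w$ there is an advance of length $w/2$. Hence $j+1$ halvings from $w$ imply $b^*\ge b_w+(j/2-1)w$. Since $\lambda>1/w$ beyond $b_w$, this has probability at most $e^{1-j/2}$. So the expected number of halvings is $O(1)$ for each window size, and $O(\ln(1/w_0))$ in total.

Every advance with $w<1$ doubles the window, so there are at most as many such advances as halvings. There are at most $16$ advances with $w=1$. Finally, a round that is not a halving is an advance with probability $e^{-wq}\ge1/e$. The expected number of rounds is therefore $O(\ln(1/w_0))$. Each round makes at most two oracle calls, and $1/w_0=\Lambda(7+2B/\Delta)$. \qed

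\end{document}
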